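# A SHORT PROOF THAT THE ADDITIONAL LOGARITHMIC UTILITY OF AN INSIDER IS A SHANNON INFORMATION

Claude

*Autonomous unpublished manuscript*

Ankirchner, Dereich and Imkeller showed that, in a continuous complete market, the expected logarithmic utility gained from a general enlargement of the filtration is a limit of sums of conditional mutual informations. We prove their theorem by bounding each summand from both sides. Both bounds come from the inequality $\log z\le z-1$ and the fact that a nonnegative local martingale is a supermartingale. They meet in the limit because step processes are dense in $L^2$. The lower bound also shows that the sums tend to infinity whenever there is no square integrable information drift.

**0. Introduction.** Consider two investors who trade the same asset up to time $T$. One observes a filtration $(\mathcal F_t)$, and the other, the insider, observes a larger filtration $(\mathcal G_t)$. The insider sees a drift $\mu$ in the $(\mathcal F_t)$-martingale part $M$ of the price, and can use it to raise his maximal expected logarithmic utility from $u_{\mathcal F}(x)$ to $u_{\mathcal G}(x)$. When all the extra knowledge is available at time $0$, the gain was expressed through entropy by Pikovsky and Karatzas [14] and by Amendinger, Imkeller and Schweizer [2]. Ankirchner, Dereich and Imkeller [3] treated general enlargements. Their main result (Theorems 5.8 and 5.11 of [3]) states that, if $M$ has the predictable representation property and both filtrations have finite utility, then

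$$
u_{\mathcal G}(x)-u_{\mathcal F}(x)=\tfrac12E\int_0^T\mu^2\,d\langle M\rangle=\lim_{|\Delta|\to0}\sum_i I(\mathcal G^0_{s_i},\mathcal F^0_{s_{i+1}}\,|\,\mathcal F^0_{s_i}). \tag{1}
$$

Here $\Delta=(s_i)$ runs through the partitions of $[0,T]$, $I$ is conditional mutual information, and the superscript $0$ marks the filtrations before augmentation.

The proof in [3] evaluates every summand exactly. It first shows that the integrands representing the conditional probabilities form a kernel of signed measures, whose density is the drift. It then proves a convergence theorem for drifts along increasing filtrations, and constructs a measure on $\{s<t\}$ to control a family of stepwise enlargements. Finally, it identifies each summand with the energy of the drift of one of these enlargements. The first equality in (1) is imported from [5]. The theory is reviewed in [6], and is connected with decoupling measures and embeddings of semimartingale spaces in [4]. Aksamit [1] recently obtained explicit formulas for discrete information disclosed at a thin random time. We are not aware of an earlier proof of (1), in this generality, that is shorter than the one in [3].

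Our observation is that the summands need not be evaluated. Let $\xi$ be a finite-valued signal known to the insider at time $s$. The information about $\xi$ that the market reveals during $(s,t]$ is the expected logarithm of a wealth the insider can attain. It is therefore at most his optimal growth over $(s,t]$. It is also at least the growth he obtains by holding the constant proportion $\xi$. Piecewise constant proportions approximate the optimal one, and (1) follows. No kernel, intermediate filtration or convergence theorem for drifts is needed.

The individual ingredients have a long history. Reading information as the growth of a bet goes back to Kelly [10], and conditional densities already describe the insider's gain in [2]. Our upper bound uses the numéraire property of the log-optimal portfolio (see [9]). Our lower bound is a conditional form of the inequality of Barron and Cover [7]. Permuter, Kim and Weissman [13] developed these gambling arguments for causal side information in discrete time, and in [16] the same authors related similar partition sums to estimation errors in Gaussian and Poisson channels. Testing an entropy against stochastic exponentials is the method of Léonard [12], and the use of piecewise constant proportions follows Larsen and Žitković [11]. Our contribution is to combine these ideas into a direct proof of (1).

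Section 1 sets up the market and proves the first equality in (1). Section 2 contains the two bounds. Section 3 derives (1) and its special case for initial enlargements, and Section 4 treats enlargements not assumed to have finite utility. We take for granted only basic continuous stochastic calculus [15] and the monotone convergence of relative entropy, stated in Section 2. No result of [3] or [5] is used.

**1. Preliminaries.** We work under the assumptions of Section 5 of [3]. Let $(\Omega,\mathcal F,P)$ be a standard Borel probability space and $0<T<\infty$. Let $\mathcal F^0_t\subset\mathcal G^0_t$, $0\le t\le T$, be two filtrations of countably generated $\sigma$-fields. Their right-continuous completions are $(\mathcal F_t)$ and $(\mathcal G_t)$, and $\mathcal F_0$ is trivial. The price $S$ is a continuous $(\mathcal F_t)$-semimartingale. For $x>0$, put

$$
u_{\mathcal F}(x)=\sup_h E\log\bigl(x+(h\cdot S)_T\bigr),
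$$

where $h$ ranges over the $(\mathcal F_t)$-predictable, $S$-integrable processes such that $x+(h\cdot S)_t>0$ a.s. for every $t$. If $S$ is a $(\mathcal G_t)$-semimartingale, define $u_{\mathcal G}(x)$ likewise.

DEFINITION 1.1. A filtration is a *finite utility filtration* if, relative to it, $S=N+\beta\cdot\langle N\rangle$ for a continuous local martingale $N$ and a predictable process $\beta$ with $E\int_0^T\beta^2\,d\langle N\rangle<\infty$.

Throughout, $(\mathcal F_t)$ is a finite utility filtration, with decomposition $S=M+\eta\cdot\langle M\rangle$. We write

$$
(\theta,\phi)=E\int_0^T\theta\phi\,d\langle M\rangle,\qquad \|\theta\|^2=(\theta,\theta),
$$

and denote by $L^2_{\mathcal F}(M)$ and $L^2_{\mathcal G}(M)$ the Hilbert spaces of processes of finite norm that are predictable for the respective filtration.

Quadratic variation does not depend on the filtration. Hence $(\mathcal G_t)$ is a finite utility filtration exactly when

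$$
M=\widetilde M+\mu\cdot\langle M\rangle \tag{2}
$$

for a continuous $(\mathcal G_t)$-local martingale $\widetilde M$ and some $\mu\in L^2_{\mathcal G}(M)$, called the *information drift*. In that case $\langle\widetilde M\rangle=\langle M\rangle$, and the integral of $k\in L^2_{\mathcal F}(M)$ with respect to $M$ is the same in both filtrations:

$$
k\cdot M=k\cdot\widetilde M+(k\mu)\cdot\langle M\rangle. \tag{3}
$$

Indeed, (3) is clear for the dense class of simple integrands built from stopping times, and at each fixed time all three terms are continuous maps from $L^2_{\mathcal F}(M)$ to $L^1(P)$.

The following classical lemma will serve both for the utility and for the information.

LEMMA 1.2. *In a filtration satisfying the usual conditions, let $Y=N+\beta\cdot\langle N\rangle$, with $N$ and $\beta$ as in Definition 1.1. Let $0\le s<t\le T$, and let $h$ be predictable with $\int_s^th^2\,d\langle N\rangle<\infty$ a.s. If $X=1+\int_s^{\cdot}h\,dY$ is nonnegative on $[s,t]$, then*

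$$
E\log X_t\le\tfrac12E\int_s^t\beta^2\,d\langle N\rangle. \tag{4}
$$

*Equality holds for some strictly positive $X$ of this form.*

PROOF. On $[s,t]$ put $D=\exp(-\int_s^\cdot\beta\,dN-\frac12\int_s^\cdot\beta^2\,d\langle N\rangle)$. Then $-\log D_t$ is integrable, and its expectation is the right-hand side of (4). The product rule gives

$$
d(XD)=D(h-X\beta)\,dN.
$$

Thus $XD$ is a nonnegative local martingale starting at $1$, and $E[X_tD_t]\le1$. Taking expectations in $\log X_t\le X_tD_t-1-\log D_t$ proves (4). Equality holds for $X=1/D$, which satisfies $dX=X\beta\,dY$. □

This yields the first equality in (1), which is due to [5].

PROPOSITION 1.3. *If (2) holds, then $u_{\mathcal G}(x)-u_{\mathcal F}(x)=\frac12\|\mu\|^2$.*

PROOF. Lemma 1.2, applied to $Y=S$ on $[0,T]$ in each filtration, gives

$$
u_{\mathcal F}(x)=\log x+\tfrac12\|\eta\|^2,\qquad u_{\mathcal G}(x)=\log x+\tfrac12\|\eta+\mu\|^2.
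$$

Taking expectations in (3) with $k=\eta$ gives $(\eta,\mu)=0$. □

**2. Two bounds for the mutual information.** From now on $M$ has the predictable representation property (PRP): every $(\mathcal F_t)$-martingale is a constant plus a stochastic integral with respect to $M$. Such martingales are continuous, so $1_B=\lim_{r\uparrow t}P(B|\mathcal F_r)$ for $B\in\mathcal F_t$ and $t>0$. Consequently $\mathcal F_t$ and $\mathcal F^0_t$ agree up to null sets. For $t=0$ both are trivial.

We write $\mathcal H_{\mathcal A}(Q\|Q')$ for relative entropy on a $\sigma$-field $\mathcal A$. It equals $\int\log(dQ/dQ')|_{\mathcal A}\,dQ$ if $Q\ll Q'$ on $\mathcal A$, and $\infty$ otherwise. It increases with $\mathcal A$, and $\mathcal H_{\mathcal A_n}\uparrow\mathcal H_{\mathcal A}$ whenever the $\mathcal A_n$ increase and generate $\mathcal A$ (see [8], Chapter 5).

DEFINITION 2.1. Let $s<t$, let $P^\omega$ be a regular conditional probability given $\mathcal F^0_s$, and let $\bar P^\omega$ be its image under the diagonal map $\Omega\to\Omega^2$. For a countably generated $\mathcal A\subset\mathcal F$, the *conditional mutual information* is

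$$
I(\mathcal A,\mathcal F^0_t|\mathcal F^0_s)=\int\mathcal H_{\mathcal A\otimes\mathcal F^0_t}(\bar P^\omega\,\|\,P^\omega\otimes P^\omega)\,dP(\omega).
$$

This is the quantity in Definition 5.7 of [3]. We recall its usual description by finite-valued random variables.

Let $\xi$ take finitely many values. For each value $a$, let $p(a)$ be the continuous martingale $p_r(a)=P(\xi=a|\mathcal F_r)$. For nonnegative $\mathcal F_r$-measurable random variables $f(a)$, conditioning gives

$$
Ef(\xi)=E\sum_ap_r(a)f(a). \tag{5}
$$

In particular, $p_r(\xi)>0$ a.s. and $\log p_r(\xi)$ is integrable.

Take $\mathcal F^0_t$-measurable versions of the $p_t(a)$. For almost every $\omega$ we have $P^\omega(\{\xi=a\}\cap B)=\int_Bp_t(a)\,dP^\omega$ for all $B\in\mathcal F^0_t$, as one checks on a countable generating algebra. So for $\mathcal A=\sigma(\xi)$, the density in Definition 2.1 at a point $(\omega',\omega'')$ with $\xi(\omega')=a$ is $p_t(a)(\omega'')/p_s(a)(\omega)$. Integrating its logarithm gives

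$$
I(\sigma(\xi),\mathcal F^0_t|\mathcal F^0_s)=E\log\frac{p_t(\xi)}{p_s(\xi)}. \tag{6}
$$

Since $\mathcal G^0_s$ is generated by an increasing sequence of finite $\sigma$-fields, monotone convergence yields

$$
I(\mathcal G^0_s,\mathcal F^0_t|\mathcal F^0_s)=\sup_\xi E\log\frac{p_t(\xi)}{p_s(\xi)}, \tag{7}
$$

the supremum being over finite-valued $\mathcal G^0_s$-measurable $\xi$.

For the upper bound, we recognize the ratio in (7) as a wealth that the insider can reach by trading $M$.

LEMMA 2.2. *If (2) holds, then for $s<t$,*

$$
I(\mathcal G^0_s,\mathcal F^0_t|\mathcal F^0_s)\le\tfrac12E\int_s^t\mu^2\,d\langle M\rangle.
$$

PROOF. Let $\xi$ be as in (7). By (PRP), each of the bounded martingales $p(a)$ satisfies $dp(a)=k(a)\,dM$ with $k(a)\in L^2_{\mathcal F}(M)$. By (3), we may read these integrals in $(\mathcal G_t)$, where the $\mathcal G_s$-measurable factors $1_{\{\xi=a\}}/p_s(\xi)$ can be moved inside integrals over $(s,r]$. Summing over $a$ gives

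$$
0\le\frac{p_r(\xi)}{p_s(\xi)}=1+\int_s^r\frac{k(\xi)}{p_s(\xi)}\,dM,\qquad s\le r\le t.
$$

Apply Lemma 1.2 in $(\mathcal G_t)$ with $Y=M$ and $\beta=\mu$, and use (7). □

For the lower bound, we compare the same ratio with the wealth produced by a constant proportion. This does not require (2).

LEMMA 2.3. *Suppose that $\langle M\rangle_T$ is bounded. For $s<t$ and any $\mathcal G^0_s$-measurable $\xi$ with finitely many real values,*

$$
I(\mathcal G^0_s,\mathcal F^0_t|\mathcal F^0_s)\ge E\bigl[\xi(M_t-M_s)-\tfrac12\xi^2(\langle M\rangle_t-\langle M\rangle_s)\bigr].
$$

PROOF. Put $Z(a)=\exp\bigl(a(M_t-M_s)-\frac12a^2(\langle M\rangle_t-\langle M\rangle_s)\bigr)$. The stochastic exponential of $aM$ is an $(\mathcal F_t)$-supermartingale, so $E[Z(a)|\mathcal F_s]\le1$. By (5) with $r=t$,

$$
E\Bigl[Z(\xi)\frac{p_s(\xi)}{p_t(\xi)}\Bigr]\le E\sum_ap_s(a)Z(a)\le E\sum_ap_s(a)=1.
$$

Since $\log z\le z-1$, it follows that $E\log Z(\xi)\le E\log(p_t(\xi)/p_s(\xi))$, both logarithms being integrable. Now use (7). □

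**3. Additional utility and the information difference.** We now add the two bounds along a partition $\Delta:0=s_0<\dots<s_n=T$, whose mesh is denoted by $|\Delta|$. Put

$$
I_\Delta=\sum_{i=0}^{n-1}I(\mathcal G^0_{s_i},\mathcal F^0_{s_{i+1}}|\mathcal F^0_{s_i}).
$$

In [3], the limit of these sums is called the *information difference* of the two filtrations.

THEOREM 3.1 (Theorems 5.8 and 5.11 of [3]). *Let $(\mathcal G_t)$ be a finite utility filtration with information drift $\mu$. Then, for every $x>0$,*

$$
\lim_{|\Delta|\to0}I_\Delta=\tfrac12E\int_0^T\mu^2\,d\langle M\rangle=u_{\mathcal G}(x)-u_{\mathcal F}(x).
$$

PROOF. The second equality is Proposition 1.3. Lemma 2.2 gives $I_\Delta\le\frac12\|\mu\|^2$ for every $\Delta$. It remains to deduce from (2) that $\liminf I_\Delta\ge\frac12\|\mu\|^2$.

For this we may assume $\langle M\rangle_T\le1$. Indeed, with $K=1+\langle M\rangle$, the process $M'=K^{-1}\cdot M$ has (PRP) and satisfies $\langle M'\rangle=1-K^{-1}$. Its information drift is $K\mu$, and $(K\mu)^2\,d\langle M'\rangle=\mu^2\,d\langle M\rangle$. The sums $I_\Delta$ do not involve $M$.

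By a *step process* we mean a finite sum

$$
\theta=\sum_jc_j1_{B_j}1_{(r_j,T]},\qquad c_j\in\mathbb R,\quad 0\le r_j<T,\quad B_j\in\mathcal G_{r_j}.
$$

These are dense in $L^2_{\mathcal G}(M)$, because the sets $B\times(r,T]$ with $B\in\mathcal G_r$ form a $\pi$-system that contains $\Omega\times(0,T]$ and generates its predictable $\sigma$-field. For a step process, $(\theta\cdot M)_T=\sum_jc_j1_{B_j}(M_T-M_{r_j})$, and we set

$$
J(\theta)=E(\theta\cdot M)_T-\tfrac12\|\theta\|^2.
$$

Define $\theta^\Delta$ by replacing each $r_j$ with the first point $r_j^\Delta$ of $\Delta$ strictly to its right. On $(s_i,s_{i+1}]$, the process $\theta^\Delta$ equals $\sum_{j:\,r_j<s_i}c_j1_{B_j}$. This random variable takes finitely many values and is a.s. equal to a $\mathcal G^0_{s_i}$-measurable one. Summing Lemma 2.3 over $i$ therefore gives $I_\Delta\ge J(\theta^\Delta)$. Moreover,

$$
E(M_{r_j^\Delta}-M_{r_j})^2=\|1_{(r_j,r_j^\Delta]}\|^2\to0\qquad\text{as }|\Delta|\to0,
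$$

since $\langle M\rangle$ is continuous and bounded. Hence $J(\theta^\Delta)\to J(\theta)$, and

$$
\liminf_{|\Delta|\to0}I_\Delta\ge J(\theta)\qquad\text{for every step process }\theta. \tag{8}
$$

Finally, (2) gives $E(\theta\cdot M)_T=(\theta,\mu)$, so that

$$
J(\theta)=\tfrac12\|\mu\|^2-\tfrac12\|\mu-\theta\|^2.
$$

Letting $\theta\to\mu$ in (8) completes the proof. □

For an initial enlargement the sums telescope.

COROLLARY 3.2 (Theorem 5.13 of [3]). *Let $\mathcal G^0_t=\mathcal F^0_t\vee\sigma(G)$, where $G$ takes values in a Polish space. Then $I_\Delta=I(\sigma(G),\mathcal F^0_T|\mathcal F^0_0)$ for every $\Delta$. If $(\mathcal G_t)$ is a finite utility filtration, this number equals $u_{\mathcal G}(x)-u_{\mathcal F}(x)$.*

PROOF. In Definition 2.1, the countably generated $\sigma$-field $\mathcal F^0_s$ is $P^\omega$-trivial for almost every $\omega$. Both measures appearing there have first marginal $P^\omega$, so $\mathcal G^0_s$ may be replaced by $\sigma(G)$. Choose finite-valued $\xi_m$ with $\sigma(\xi_m)\uparrow\sigma(G)$. By (6),

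$$
\sum_iI(\sigma(\xi_m),\mathcal F^0_{s_{i+1}}|\mathcal F^0_{s_i})=I(\sigma(\xi_m),\mathcal F^0_T|\mathcal F^0_0).
$$

Let $m\to\infty$ and apply Theorem 3.1. □

**4. Enlargements without a finiteness assumption.** Theorem 3.1 assumes, as does Section 5 of [3], that $(\mathcal G_t)$ is a finite utility filtration. The derivation of (8) did not use this, nor even that $M$ is a $(\mathcal G_t)$-semimartingale. The Hilbert space argument of Larsen and Žitković [11] (see also [12]) therefore shows that the sums $I_\Delta$ decide whether the assumption holds.

THEOREM 4.1. *The limit of $I_\Delta$ as $|\Delta|\to0$ always exists in $[0,\infty]$. It is finite if and only if $(\mathcal G_t)$ is a finite utility filtration.*

PROOF. By Theorem 3.1, it suffices to derive (2) from $c=\liminf I_\Delta<\infty$. We may again assume $\langle M\rangle_T\le1$: if $M'$ has information drift $\mu'$, then $M=M_0+K\cdot M'$ has information drift $\mu'/K$, with the same energy.

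Apply (8) to $\lambda\theta$ and optimize over $\lambda\in\mathbb R$. This gives

$$
|E(\theta\cdot M)_T|\le\sqrt{2c}\,\|\theta\|
$$

for all step processes $\theta$. By the Riesz representation theorem, there is $\mu\in L^2_{\mathcal G}(M)$ with $E(\theta\cdot M)_T=(\theta,\mu)$ for all such $\theta$. Put $\widetilde M=M-\mu\cdot\langle M\rangle$ and take $\theta=1_B1_{(r,T]}$. Then $E[1_B(\widetilde M_T-\widetilde M_r)]=0$ for all $r<T$ and $B\in\mathcal G_r$. Thus $\widetilde M$ is a $(\mathcal G_t)$-martingale, which is (2). □

EXAMPLE 4.2. Suppose the insider knows from the start a finite-valued $\mathcal F^0_T$-measurable random variable $G$. Then $p_T(G)=1$ a.s., so (6) and Corollary 3.2 give

$$
I_\Delta=-\sum_aP(G=a)\log P(G=a).
$$

By Theorem 4.1 a square integrable information drift exists, and by Theorem 3.1 the additional utility is the entropy of $G$. This recovers a formula of [2] without computing the drift.
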